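\documentclass[12pt]{article}
\title{One Gravitational Constant for Graviton, Twist, String and Monopole in $^3$He-A.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We separate the Einstein term from the static gradient energy of
superfluid $^3$He-A for an arbitrary smooth texture at any temperature
below $T_c$. One constant $G(T)$ governs the graviton along $\hat l$, the
gravitational part of the twist energy, and the negative masses of the
monopole and of the string with a smooth core. It obeys the identity
$1/G=16\pi(c_\perp^2/c_\parallel)(K_t-\rho_\parallel/16m_3^2)$, where $K_t$
is the twist modulus and $\rho_\parallel$ is the superfluid density along
$\hat l$. This holds in the quasiclassical theory with arbitrary
Fermi-liquid and strong-coupling interactions. In weak coupling we obtain
$G(T)$ over the whole temperature range and for all Landau parameters. If
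the parameters $F_L^s$ with odd $L\geq3$ are neglected, then
$G=9\pi\rho/[\Delta^2(\rho^0_\parallel+\rho^0_\perp)]$, where
$\rho^0_{\parallel,\perp}$ are the bare superfluid densities, and $G$
increases strictly with $T$.
\end{abstract}

{\bf Introduction.}
Quasiparticles in an inhomogeneous medium often move as if the space were
curved \cite{Unruh,BLV}. In $^3$He-A they are Weyl fermions, and they give
this space an elasticity, as in Sakharov's induced gravity
\cite{Sakharov,Book}. We set $\hbar=k_B=1$, keep the spin part of the order
parameter uniform and neglect the dipole interaction. The gap in the
direction $\hat p$ on the Fermi surface is
$\Delta_{\hat p}=\Delta(T)\,({\bf e}_1+i{\bf e}_2)\cdot\hat p$. Near its
nodes the fermions feel the vector potential ${\bf A}=k_F\hat l$, with
$\hat l={\bf e}_1\times{\bf e}_2$, and the metric
\begin{equation}
ds^2=dt^2-\gamma_{ij}dx^idx^j~,~~
\gamma^{ij}=c_\perp^2e_\alpha^ie_\alpha^j+c_\parallel^2l^il^j~,~~
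a\equiv{c_\parallel\over c_\perp}\sim10^3~.
\label{Metric}
\end{equation}
Greek indices take the values $1,2$. In weak coupling $c_\parallel=v_F$ and
$c_\perp=\Delta/k_F$. In a {\it texture} the vectors ${\bf e}_\alpha$ are
orthonormal, and the superfluid velocity is
${\bf v}_s=e_{1j}\nabla e_{2j}/2m_3$, where $m_3$ is the atomic mass. (The
elements $g_{0i}$ produced by ${\bf v}_s$ affect the scalar curvature only
in the fourth order in gradients and are omitted.) The {\it graviton}, or
clapping mode, is the deformation
${\bf e}_\alpha\rightarrow(e^{-h/2})_{\alpha\beta}{\bf e}_\beta$ with a
small symmetric traceless matrix $h$.

The gravitational constant of this medium was introduced by Volovik
\cite{Volovik98}. In the Ginzburg-Landau region he obtained
$12\pi/K\Delta^2$, with $K=1-T^2/T_c^2$, both from the radial disgyration
and from the graviton. For lower $T$ he proposed the interpolation
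$G\propto(1-T^2/T_c^2)^{-2}$. Gravity could be separated from
``electromagnetism'' only for special textures, and the negative mass of the
monopole was not identified with any term in the energy.

The low-temperature value $1/G=2\Delta^2/9\pi-\pi T^2/9$ was later extracted
from the weak-coupling twist energy of Cross \cite{Cross}, in the limit of
an inert vacuum, $m_3\rightarrow\infty$; see \cite{Review,Book}, where the
clapping mode is also discussed. Volovik and Zelnikov \cite{VZ} showed that
the $T^2$ term is the universal one of relativistic fermions. Nissinen and
Volovik \cite{NV} separated it from the other $T^2$ terms in the presence of
the Landau parameter $F_1^s$. All these results refer to the ends of the
temperature interval and to weak coupling, while at zero magnetic field the
A-phase owes its stability to strong coupling. Since the action is not
generally covariant, its different terms are expected to have different
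Newton constants \cite{JV}.

Here we show that the four static probes listed in the title measure one
constant, at all $T<T_c$ and whatever the interaction. The reason is that a
quasiparticle samples the order parameter only along its trajectory, and
therefore cannot distinguish a graviton from a shear of the $\hat l$-field.
As in \cite{VZ}, $G$ is normalized by the static free energy
$-(16\pi G)^{-1}\int d^3x\sqrt\gamma\,{\cal R}$. The constant of
\cite{Volovik98} is then $2G$, as explained below. We work in the second
order in gradients at fixed $T>0$; values at $T=0$ are the limits of the
coefficients.

{\bf Gradient energy and shear of the effective space.}
We use the quasiclassical theory, which is the expansion of the microscopic
theory in $T_c/E_F$ \cite{SereneRainer}. Its free energy is the stationary
value of a functional of the propagator $g$ and the self-energy $\Sigma$,
which are matrix functions of $\hat p$, of the Matsubara frequency
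$\omega_n$ and of ${\bf r}$:
\begin{equation}
\Omega=\Omega_0[\Sigma]+\int d^3x~U(g,\Sigma)~.
\label{Functional}
\end{equation}
Besides its symmetries, we need two properties of this functional.
(i) The fermionic determinant $\Omega_0$ is a sum over $\omega_n$ and over
straight trajectories. The term belonging to a trajectory with direction
$\hat p$ depends only on $\Sigma(\hat p,\omega_n,{\bf r})$ on this line.
(ii) The function $U$ couples different $\hat p$ and $\omega_n$, but contains
no gradients. It includes the pairing interaction, all Landau parameters and
the strong-coupling diagrams. Its form will not be used.

The equilibrium state with ${\bf e}_1=\hat x$, ${\bf e}_2=\hat y$ is even in
$p_z$, so its self-energy is a function $\bar\Sigma(p_x,p_y)$ of two
components of $\hat p$. The local equilibrium in a texture is
\begin{equation}
\Sigma_0(\hat p,{\bf r})=
\bar\Sigma\left({\bf e}_1({\bf r})\cdot\hat p\,,~{\bf e}_2({\bf r})\cdot\hat p\right).
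\label{Local}
\end{equation}
To first order in $h$ the same formula describes the graviton. In weak
coupling this is the usual clapping mode. In general we take
Eq.(\ref{Local}) as the definition of the graviton: the whole self-energy is
deformed together with the metric. This mode is massive, so a static
$h({\bf r})$ has to be held by a source. We choose at each point the source
which would produce Eq.(\ref{Local}) for uniform $h$, and include it in $U$.

By property (i), gradients enter $\Omega_0$ only through
$D=\hat p\cdot\nabla$. After integration by parts along the trajectories,
\begin{equation}
\Omega_0=\int d^3x\left[V(\Sigma)+u(\Sigma)\cdot D\Sigma+
{1\over2}D\Sigma\cdot W(\Sigma)\cdot D\Sigma+\ldots\right].
\label{Expansion}
\end{equation}
The dot includes the sums over matrix components, $\omega_n$ and $\hat p$,
and the coefficients $u$ and $W$ involve $\Sigma$ at one $\hat p$ and one
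$\omega_n$ only. Let us put $(g,\Sigma)=(g_0,\Sigma_0)+y$, where $y$ is of the
first order in gradients, and denote $J=D\Sigma_0$. The terms linear in $y$
without gradients vanish by stationarity. One more integration by parts
leaves the gradient energy density
\begin{equation}
u\cdot J+{1\over2}J\cdot W\cdot J+y\cdot{\cal L}\cdot J
+{1\over2}y\cdot H\cdot y~.
\label{SecondOrder}
\end{equation}
Here ${\cal L}$ is the antisymmetrized derivative of $u$ with respect to
$\Sigma$, and $H$ is the Hessian of $V+U$.

Inversion combined with a phase change by $\pi$ preserves the local state
and reverses the gradients. Hence $u\cdot J=0$, and $J$ drives only the part
of $y$ which is odd under this operation. The Goldstone modes are even. We
assume that $H$ is invertible on the odd part, i.e. that the liquid is not
at the threshold of a parity-breaking instability. Eliminating $y$ we obtain
${\cal F}={1\over2}J\cdot(W-{\cal L}^TH^{-1}{\cal L})\cdot J$, where
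according to Eq.(\ref{Local})
\begin{equation}
J={\partial\bar\Sigma\over\partial p_\alpha}\,Y_\alpha~,~~
Y_\alpha(\hat p)=p_ip_j\nabla_ie_{\alpha j}~.
\label{Source}
\end{equation}
Thus for any interaction {\it the gradient energy is a quadratic form of the
symmetrized gradients} $\nabla_ie_{\alpha j}+\nabla_je_{\alpha i}$. For
example, the twist $\delta{\bf e}_2=qx\hat z$ has the same gradient energy as
$\delta{\bf e}_2=qz\hat x$, which is a graviton plus a superflow along
$\hat l$.

Let us find this form, neglecting corrections of relative order $h$. At a
given point choose the axes $x,y,z$ along ${\bf e}_1,{\bf e}_2,\hat l$. From
${\bf e}_\alpha\cdot\hat l=0$ one has
$\nabla_ie_{\alpha z}=-\nabla_il_\alpha$, and therefore
\begin{equation}
Y_\alpha=-p_zp_\beta N_{\alpha\beta}-p_z^2b_\alpha
+p_\beta p_\gamma\nabla_\beta e_{\alpha\gamma}~,~~
{\bf b}=(\hat l\cdot\nabla)\hat l~,
\label{Y}
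\end{equation}
\begin{equation}
N_{\alpha\beta}=\nabla_\beta l_\alpha-\nabla_ze_{\alpha\beta}
=\sigma_{\alpha\beta}+{1\over2}\Theta\,\delta_{\alpha\beta}
+w\,\epsilon_{\alpha\beta}~.
\label{N}
\end{equation}
In terms of the splay $\Theta=\nabla\cdot\hat l$ and the twist
$\tau=\hat l\cdot(\nabla\times\hat l)$, the other two parts of
$N_{\alpha\beta}$ are
\begin{equation}
w=2m_3\hat l\cdot{\bf v}_s-{\tau\over2}~,~~
\sigma_{\alpha\beta}={1\over2}\left(\nabla_\alpha l_\beta+\nabla_\beta l_\alpha
-\Theta\delta_{\alpha\beta}+\nabla_zh_{\alpha\beta}\right).
\label{Shear}
\end{equation}
The tensor $\sigma$ is the shear of the lines of $\hat l$ in the effective
metric. We write $\sigma^2=\sigma_{\alpha\beta}\sigma_{\alpha\beta}$.

The local state is invariant under rotations about $\hat l$ combined with a
gauge transformation. Under these rotations $\sigma$ has helicity $\pm2$,
while $\Theta$ and $w$ have helicity 0. The last two terms in Eq.(\ref{Y})
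have odd helicities and cannot mix with $N_{\alpha\beta}$. Reflection in a
plane containing $\hat l$, combined with time reversal, changes the sign of
$w$ but not of $\Theta$. Hence
\begin{equation}
{\cal F}=\kappa\sigma^2+{\lambda\over2}\Theta^2
+{\rho_\parallel\over8m_3^2}w^2+{\cal F}_\perp~,
\label{General}
\end{equation}
where ${\cal F}_\perp$ collects the odd helicities. The coefficient of $w^2$
is fixed by the energy $\rho_\parallel v_s^2/2$ of a uniform flow along
$\hat l$. In a texture
$\nabla_\beta e_{\alpha\gamma}=-2m_3\epsilon_{\alpha\gamma}v_{s\beta}$, so that
${\cal F}_\perp$ depends only on the bend ${\bf b}$ and on the transverse
superflow.

The combination $w$ was noticed at order $T^2$ in \cite{NV}. For $h=0$ the
shear is the biaxial splay of liquid crystals \cite{Machon,Selinger}, and we
borrow from there the identity
\begin{equation}
\sigma^2-{1\over2}\Theta^2={1\over2}\tau^2-\nabla\cdot(\hat l\Theta-{\bf b})~~~~(h=0)~.
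\label{Saddle}
\end{equation}
It follows from
$\nabla\cdot(\hat l\Theta-{\bf b})=\Theta^2-\nabla_il_j\nabla_jl_i$ and
$\nabla_il_j\nabla_jl_i=\sigma^2+\Theta^2/2-\tau^2/2$.

{\bf Gravitational constant from graviton and twist.}
For an orthonormal frame with $[E_A,E_B]=f_{ABC}E_C$ the scalar curvature is
\begin{equation}
{\cal R}=2E_A(f_{ABB})-f_{ABB}f_{ACC}-{1\over4}f_{ABC}f_{ABC}
-{1\over2}f_{ABC}f_{ACB}~.
\label{Frame}
\end{equation}
We take $E_\alpha=c_\perp{\bf e}_\alpha\cdot\nabla$ and
$E_3=c_\parallel\hat l\cdot\nabla$. The functions $f_{3\alpha\beta}$ are
proportional to $c_\parallel$, and their symmetric part is
$-c_\parallel(\sigma_{\alpha\beta}+\Theta\delta_{\alpha\beta}/2)$. Further,
$f_{123}=-\tau c_\perp^2/c_\parallel$, while $f_{\alpha\beta\gamma}$ and
$f_{3\alpha3}$ are proportional to $c_\perp$. Collecting the powers of the two
speeds we find
\begin{equation}
{\cal R}=-c_\parallel^2\left[\sigma^2-{1\over2}\Theta^2
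+2\nabla\cdot(\hat l\Theta)\right]+c_\perp^2{\cal B}
-{c_\perp^4\over2c_\parallel^2}\tau^2~,
\label{Curvature}
\end{equation}
where ${\cal B}$ does not depend on the speeds. For $a\gg1$ only the first
term survives. Since $\sqrt\gamma=1/c_\parallel c_\perp^2$, the Einstein energy
$-\sqrt\gamma\,{\cal R}/16\pi G$, with the second derivatives removed in the
usual way by dropping the divergence, is
\begin{equation}
{\cal F}_E={c_\parallel\over16\pi Gc_\perp^2}
\left(\sigma^2-{1\over2}\Theta^2\right).
\label{Einstein}
\end{equation}
Now Eq.(\ref{General}) becomes
\begin{equation}
{\cal F}={\cal F}_E+{K_s\over2}\Theta^2
+{\rho_\parallel\over8m_3^2}w^2+{\cal F}_\perp~,~~
{1\over G}=16\pi{c_\perp^2\over c_\parallel}\kappa~,
\label{Split}
\end{equation}
where $K_s=\lambda+\kappa$ is the splay modulus. For any texture the terms
that follow ${\cal F}_E$ contain gradients only through $\nabla\cdot{\bf A}$,
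$\nabla\times{\bf A}$ and ${\bf v}_s$. No other value of $G$ has this
property, because $\sigma$ at a point is independent of these quantities.
This is the general separation of the gravitational and electromagnetic
terms.

For the graviton $h(z)$ on a uniform background only ${\cal F}_E$ remains.
With $Z=z/c_\parallel$,
\begin{equation}
{\cal F}={\sqrt\gamma\over32\pi G}
\left[(\partial_Zh_{11})^2+(\partial_Zh_{12})^2\right].
\label{Graviton}
\end{equation}
For the simple twist ${\bf e}_1=\hat x$,
${\bf e}_2=\hat y\cos qx+\hat z\sin qx$ one has $\Theta=0$,
${\bf b}={\bf v}_s=0$, $\sigma^2=q^2/2$ and $w^2=q^2/4$. Its energy density is
by definition $K_tq^2/2$. Thus $K_t=\kappa+\rho_\parallel/16m_3^2$, or
\begin{equation}
{1\over G(T)}=16\pi{c_\perp^2\over c_\parallel}
\left(K_t(T)-{\rho_\parallel(T)\over16m_3^2}\right).
\label{Identity}
\end{equation}
The stiffness of the massive graviton in Eq.(\ref{Graviton}) is therefore
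determined by two bulk hydrodynamic coefficients. Rotational and gauge
symmetry alone would leave these three quantities independent. Neither weak
coupling nor the limit $m_3\rightarrow\infty$ has been used.

{\bf Monopole and string.}
For a texture the space is flat when $c_\parallel=c_\perp$. This condition
determines ${\cal B}$ in Eq.(\ref{Curvature}), and with Eq.(\ref{Saddle}) we
obtain for any $a$
\begin{equation}
{\cal R}=-c_\parallel^2\left[\eta\,\nabla\cdot(\hat l\Theta+{\bf b})
+{\eta^2\over2}\tau^2\right]~,~~\eta=1-{1\over a^2}~.
\label{TextureCurvature}
\end{equation}
The twist term agrees with \cite{VZ}. The divergence, omitted there, carries
the mass of the defects. The mass of the matter that would produce this
metric through the Einstein equation ${\cal R}=16\pi G\,{\cal T}^0_0$ is
\begin{equation}
M=\int d^3x\sqrt\gamma\,{\cal T}^0_0=
-\kappa\eta\oint(\hat l\Theta+{\bf b})\cdot d{\bf S}
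-{\kappa\eta^2\over2}\int d^3x\,\tau^2~.
\label{Mass}
\end{equation}
On the other hand, by Eq.(\ref{Saddle}) the energy of the liquid contains
\begin{equation}
\int d^3x\,{\cal F}_E=F_{\rm div}+{\kappa\over2}\int d^3x\,\tau^2~,~~
F_{\rm div}=-\kappa\oint(\hat l\Theta-{\bf b})\cdot d{\bf S}~.
\label{Fdiv}
\end{equation}
Hence for every texture without twist and without a net flux of ${\bf b}$
through the boundary
\begin{equation}
M=\eta F_{\rm div}~,~~1-\eta\sim10^{-6}~.
\label{MassIdentity}
\end{equation}

A divergence term has a definite coefficient only when the energy density is
specified, and not just its bulk integral. Our density is that which depends
on the symmetrized gradients alone. The Ginzburg-Landau density used in
\cite{Volovik98} is of this type. Within this class $F_{\rm div}$ is
unambiguous: any such density has the form (\ref{General}), and $\kappa$ is
fixed by the bulk energy (\ref{Graviton}).

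The hedgehog $\hat l=\hat r$ has the metric of a global monopole
\cite{Barriola} with a negative deficit of the solid angle. Here $\Theta=2/r$
and $\sigma$, $\tau$, ${\bf b}$ vanish, so that ${\cal F}_E=-2\kappa/r^2$ and
$\sqrt\gamma\,{\cal T}^0_0=\eta{\cal F}_E$ at each point outside the core. In a
large sphere of radius $r_0=c_\parallel R_0$
\begin{equation}
M=-8\pi\kappa\eta r_0={1-a^2\over2G}R_0~.
\label{Monopole}
\end{equation}
Apart from the superflow around the attached vortex, the energy of the
hedgehog is $8\pi K_sr_0-8\pi\kappa r_0$. The negative mass is thus the
saddle-splay part of this energy. This supplies the identification left open
in \cite{Volovik98}.

Next consider the string
$\hat l=\hat\rho\sin\chi(\rho)+\hat z\cos\chi(\rho)$, where $\chi(0)=0$ and
$\chi=\pi/2$ outside a wide smooth core. This is the Mermin-Ho texture
\cite{MerminHo}. It has $\tau=0$, and outside the core its metric is the cone
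of the radial disgyration. In a cylinder of height $z_0$ the fluxes through
the two ends cancel, while on the side ${\bf b}=0$ and $\Theta=1/\rho$. For any
profile $\chi(\rho)$
\begin{equation}
F_{\rm div}=-2\pi\kappa z_0~,~~M=-2\pi\kappa\eta z_0~.
\label{String}
\end{equation}
So both defects give the same $G$ as the graviton and the twist.

We can now compare with the normalization of \cite{Volovik98}. There the
string has a hard core. Away from $T_c$ the gradient expansion fails inside
such a core, but the flux $F_{\rm div}$ is still given by Eq.(\ref{String}).
It was equated to the mass of the ideal cone \cite{Sokolov},
$(1-a)z_0/4Gc_\perp\approx-4\pi\kappa z_0$, which is twice the mass of the
smooth string. (In general relativity the angle deficit does not determine
the mass independently of the core \cite{Geroch}.) The clapping mode was
compared with the total energy of a travelling gravitational wave, which is
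twice the gradient energy (\ref{Graviton}). Both prescriptions therefore give
$2G$. Their agreement, found near $T_c$ in weak coupling, holds at all $T$
and for any interaction.

{\bf Temperature dependence of gravitational constant.}
We now calculate $\kappa$ in weak coupling, at first without Landau
parameters. On a trajectory with coordinate $s$ the Eilenberger equation
\cite{Eilenberger} can be written as
$v_F\partial_s{\bf g}=2i\,{\bf m}\times{\bf g}$, where ${\bf g}^2=1$ and
${\bf m}=({\rm Re}\,\Delta_{\hat p},{\rm Im}\,\Delta_{\hat p},\omega_n)$. The
variation of the determinant is
$\delta\Omega_0=-2\pi TN_0\sum_n\int d^3x\langle{\bf g}\cdot\delta{\bf m}\rangle$.
Here $N_0=k_F^2/2\pi^2v_F$, and the brackets denote the average over
$\hat p$.

In equilibrium ${\bf g}={\bf m}/E_n$, with $E_n=|{\bf m}|$. The two circular
components of a perturbation $\delta{\bf m}_\perp e^{iqs}$ transverse to
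${\bf m}$ produce $\delta{\bf g}=2\delta{\bf m}_\perp/(2E_n\pm iv_Fq)$. In the
energy the part odd in $q$ is odd in $\omega_n$ and drops out. The $q^2$ term
gives
$\pi TN_0v_F^2\sum_n\langle(\partial_s{\bf m})_\perp^2/4E_n^3\rangle$. This is
the known gradient energy \cite{Cross,VW},
\begin{equation}
{\cal F}={v_Fk_F^2\over8\pi^2}
\left\langle P\,({\rm Im}X)^2+Q\,({\rm Re}X)^2\right\rangle~,~~
X=D\ln\Delta_{\hat p}={Y_1+iY_2\over p_x+ip_y}~,
\label{Weak}
\end{equation}
\begin{equation}
P=\pi T\sum_n{|\Delta_{\hat p}|^2\over E_n^3}~,~~
Q=\pi T\sum_n{|\Delta_{\hat p}|^2\omega_n^2\over E_n^5}~,~~
|\Delta_{\hat p}|=\Delta\sin\theta~.
\label{PQ}
\end{equation}
The part of $X$ that comes from $N_{\alpha\beta}$ is
\begin{equation}
X=-\cos\theta\left[{\Theta\over2}-iw
+(\sigma_{11}+i\sigma_{12})e^{-2i\phi}\right],
\label{X}
\end{equation}
where $\theta$ and $\phi$ are the polar angles of $\hat p$. Averaging over
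$\phi$ we obtain
\begin{equation}
\kappa=K{v_Fk_F^2\over96\pi^2}~,~~G={6\pi\over K\Delta^2}~,~~
K=3\left\langle(P+Q)\cos^2\theta\right\rangle~.
\label{K}
\end{equation}

The function $Q$ can be eliminated. Termwise differentiation gives
$3Q=P+\Delta\,\partial P/\partial\Delta$. With $\mu=\cos\theta$ one has
$\Delta\,\partial P/\partial\Delta=-(1-\mu^2)\mu^{-1}\partial P/\partial\mu$, and
integration by parts gives
$3\langle\mu^2Q\rangle=\langle(1-2\mu^2)P\rangle$. The bare superfluid
densities are $\rho^0_\parallel=3\rho\langle\mu^2P\rangle$ and
$\rho^0_\perp={3\over2}\rho\langle(1-\mu^2)P\rangle$, where from now on $\rho$ is
the mass density. Thus at all temperatures
\begin{equation}
K(T)=\left\langle(1+\mu^2)P\right\rangle~,~~
G(T)={9\pi\over\Delta^2(T)}\,{\rho\over\rho^0_\parallel(T)+\rho^0_\perp(T)}~.
\label{AllT}
\end{equation}

There are two checks. Near $T_c$ the gap equation gives
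$P={5\over4}(1-T^2/T_c^2)\sin^2\theta$, so that $K=1-T^2/T_c^2$ as in
\cite{Volovik98}. At any $T$, Eqs.(\ref{Identity}) and (\ref{AllT}) with
$v_F=k_F/m_3$ give $K_t=(\rho^0_\perp+4\rho^0_\parallel)/48m_3^2$, which is the
result of Cross without Fermi-liquid corrections.

Eq.(\ref{X}) also gives $\lambda=v_Fk_F^2\langle\mu^2Q\rangle/16\pi^2$. The ratio
of the hedgehog energy $8\pi\lambda r_0$ to $|M|$ is therefore
$(2\rho^0_\perp-\rho^0_\parallel)/(\rho^0_\perp+\rho^0_\parallel)$. It equals 1 at
$T_c$ and $1/2$ at $T=0$.

The screening of gravity is monotonic. Indeed, $1-P$ is the Yosida function,
\begin{equation}
1-P=\int_0^\infty{dx\over2\cosh^2\left({1\over2}
\sqrt{x^2+\Delta^2\sin^2\theta/T^2}\right)}~,
\label{Yosida}
\end{equation}
so $P$ increases with $\Delta/T$. Since $\Delta$ decreases with $T$, $G(T)$
increases strictly on the whole interval $0<T<T_c$.

At low $T$ only small $\xi=\sin\theta$ contribute to $1-P$. There the measure
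$(1+\mu^2)|d\mu|$ equals $[2+O(\xi^4)]\,\xi\,d\xi$, and
$\int_0^\infty(1-P)\,\xi\,d\xi=\pi^2T^2/3\Delta^2$. Hence
$K=4/3-2\pi^2T^2/3\Delta^2+O(T^6)$, without a $T^4$ term. The gap equation
gives
\begin{equation}
\ln{\Delta(0)\over\Delta(T)}={3\over2}\left\langle\sin^2\theta
\int_{-\infty}^\infty{d\epsilon\over E\,(e^{E/T}+1)}\right\rangle
={7\pi^4\over60}{T^4\over\Delta^4(0)}+O(T^6)~,
\label{Gap}
\end{equation}
where $E^2=\epsilon^2+|\Delta_{\hat p}|^2$. Therefore
\begin{equation}
{1\over G(T)}={2\over9\pi}\Delta^2(0)-{\pi\over9}T^2
-{7\pi^3\over135}{T^4\over\Delta^2(0)}+O(T^6)~.
\label{LowT}
\end{equation}
The first two terms are those of \cite{Review,VZ}. The third comes entirely
from the temperature dependence of the ``Planck'' energy $\Delta$. With
$\Delta(0)=2.03\,T_c$ one has $G/G(0)\approx1+1.20\,T^2/T_c^2$, whereas the
interpolation of \cite{Volovik98} has the coefficient 2.

Finally we include the Landau parameters. The molecular field $\nu(\hat p)$
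adds to the Doppler shift $\varepsilon=v_F\,{\rm Im}X/2$, and the term
$N_0\langle P\varepsilon^2\rangle$ in Eq.(\ref{Weak}) is replaced by the
stationary value of
\begin{equation}
N_0\left\langle P(\varepsilon+\nu)^2-\nu\,{\cal A}^{-1}\nu\right\rangle~.
\label{Molecular}
\end{equation}
The operator ${\cal A}$ has the eigenvalue $F^s_L/(2L+1+F_L^s)$ on spherical
harmonics of degree $L$ \cite{SereneRainer,VW}. For $\sigma_{12}=0$ the shear
part of ${\rm Im}X$ is $\sigma_{11}\psi$, with $\psi=\cos\theta\sin2\phi$.
Eliminating $\nu$, we find that $G=6\pi/K\Delta^2$ holds with
\begin{equation}
K(T)=3\langle\mu^2Q\rangle+
6\left\langle\psi\,(P^{-1}-{\cal A})^{-1}\psi\right\rangle~.
\label{Landau}
\end{equation}
The function $\psi$ is odd in $\hat p$ and has azimuthal number 2, and
multiplication by $P$ preserves both properties. Only $L=3,5,\ldots$ can thus
enter. The parameters $F_0^s$, $F_1^s$, $F_2^s$ leave Eq.(\ref{AllT}) unchanged
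at all $T$, although $K_t$ and $\rho_\parallel$ separately depend strongly on
$F_1^s$.

At $T=0$ one has $P=1$ and $Q=1/3$. For odd $L\geq3$, two integrations by
parts give $\int_{-1}^1\mu(1-\mu^2){\rm P}_L''\,d\mu=4$, where ${\rm P}_L$ is the
Legendre polynomial. The squared projection of $\psi$ on the normalized
harmonic of degree $L$ is then $2(2L+1)(L-2)!/(L+2)!$, and
\begin{equation}
{1\over G(0)}={2\Delta^2(0)\over9\pi}\left[1+
9\sum_{L=3,5,\ldots}{F_L^s\over(L-1)L(L+1)(L+2)}\right].
\label{LandauZero}
\end{equation}
The leading relative correction is $3F_3^s/40$. For any finite set of Landau
parameters, the field $\nu$ induced by the shear vanishes at the nodes as
$\sin^2\theta$. It therefore changes the thermal part of
Eq.(\ref{Molecular}) only at order $T^4$, and the term $-\pi T^2/9$ is not
renormalized.

{\bf Conclusion.}
The quasiclassical gradient energy of $^3$He-A depends only on the
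symmetrized gradients of the order parameter, and so it has a single modulus
of helicity 2. This modulus defines the gravitational constant. It is common
to the graviton along $\hat l$, the twist, the smooth string and the
monopole, at all temperatures and with strong coupling included. In weak
coupling it is given by Eqs.(\ref{AllT}) and (\ref{Landau}). We have not
calculated its strong-coupling value, but Eq.(\ref{Identity}) expresses this
value through measurable properties of the liquid.

The result does not make the effective gravity generally covariant. The term
${\cal F}_\perp$ contains transverse gradients of $h$ with coefficients much
larger than in the Einstein theory, and the time derivatives of $h$ enter
with a different constant \cite{JV}. The single constant $G$ refers to the
static terms which dominate the curvature when $c_\parallel\gg c_\perp$.

\end{document}
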